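\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\ov}{\overline}

\title{Which Games Have Bayesian Equilibria on Every Type Space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the regular finite games with payoff uncertainty that have a Bayesian equilibrium whatever the players believe. They are the games in which some curb set contains no negative feedback loop of best responses. Such games have a pure equilibrium on every type space. Every other regular game has no equilibrium on the universal type space, and fails to have even ex ante approximate equilibria for some priors that are arbitrarily close to one another. For generic payoffs with at least two states, the priors can be taken to coincide. Hence, generically, the common prior assumption does not enlarge the class of games for which existence is guaranteed.
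\end{abstract}

\maketitle

\section{Introduction}

An incomplete information game has two ingredients: payoffs that depend on an unknown state, and a type space that describes beliefs. An analyst is often far more confident about the first than about the second. It therefore matters for which payoffs equilibrium analysis is possible without restrictions on beliefs, and how much is gained by assuming a common prior.

Most existence results restrict the type space. Milgrom and Weber \cite{MW} and Balder \cite{Balder} assume a common prior with absolutely continuous information. Kojevnikov and Song \cite{KS} dispense with the common prior and assume absolute continuity of beliefs. Other results assume purely atomic types with a smooth common knowledge relation \cite{HL}, or nested information \cite{JLS}. Some restriction is needed. Simon \cite{Simon} found a game with no measurable equilibrium, Hellman \cite{Hellman} a game with no interim approximate equilibrium, and Friedenberg and Meier \cite{FM} a finite game with no equilibrium on the universal type space. Simon and Tomkowicz found games with no ex ante approximate equilibrium, first with three players \cite{ST} and later with two (see the account in \cite{JLS}).

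Less is known about the role of payoffs. Each of these counterexamples uses payoffs designed for the purpose. On the positive side, Van Zandt \cite{VZ} proved existence on arbitrary type spaces for supermodular games. Under a common prior, arbitrary information is also harmless in zero-sum games \cite{MS} and in games with a concave potential \cite{EH}. These results leave most games undecided.

This paper locates the boundary. Call a change from one action to another a \emph{switch} if both actions are optimal under some conjecture. One switch \emph{encourages} another if it makes the latter more profitable in some circumstances. A \emph{negative loop} is a chain of encouragements that leads from a switch to its reverse. We prove the following dichotomy for generic finite games with any numbers of players and actions and at least two states.
\begin{itemize}
\item If some curb set contains no negative loop, then a pure Bayesian equilibrium exists on every type space.
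\item Otherwise, there are $\epsilon>0$ and a compact type space, with continuous beliefs and a common prior, on which there is no ex ante $\epsilon$-equilibrium.
\end{itemize}
The first statement holds for all finite games. If the common prior is replaced by priors that are arbitrarily close to one another, the second holds under an explicit regularity condition that leaves the interaction between the players unrestricted. The criterion can be checked in polynomial time. For generic games, it amounts to a local form of strategic complementarity, so the dichotomy supplies a converse to Van Zandt's theorem. It also shows that a random game with many states is of the second kind with probability close to one.

The existence proof has neither a useful compact topology nor a lattice at its disposal. We treat the strongly connected components of the encouragement relation one at a time, and for each of them deform a trivial problem into the required one through a finite zigzag of monotone iterations. This combines two known ideas: networks without negative circuits have fixed points (Thomas's rule; see \cite{Aracena,Richard}), and fixed points pass between comparable monotone maps (see \cite{BB}).

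For non-existence, we follow Simon and Tomkowicz \cite{ST} in forcing the players to solve a Boolean recursion on a randomly labeled binary tree that has no approximate measurable solution. The new difficulty is that the payoffs are given, so the recursion has to be enforced through beliefs alone. Moreover, under a common prior, a type cannot respond to another type without affecting that type in return. We show that a negative loop, traversed many times, overcomes this reaction.

Section \ref{sec2} sets up the model and defines negative loops. Section \ref{sec3} states the main results and derives their consequences. The longer proofs and the auxiliary results are collected in two appendices.

\subsubsection*{Preliminaries}
We write $\Delta(X)$ for the set of probability measures on $X$ and $\delta_x$ for the Dirac measure at $x$. Compact spaces are taken to be metrizable and carry their Borel $\sigma$-algebras. A property of the points of a Euclidean space is \emph{generic} if it holds outside a closed Lebesgue null set. We use two facts from real algebraic geometry \cite[Ch.~2]{BCR}: a set defined by a first-order formula over the reals is semialgebraic, and a null semialgebraic set has null closure.

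\section{Games and Type Spaces}
\label{sec2}

\subsection{Beliefs and Equilibria}

There are $n\ge2$ players, a finite set $T_0$ of payoff states $\theta$, and finite action sets $A_i$, all non-empty. Let $A=\prod_iA_i$. A \emph{game} is a profile $u=(u_i)$ of functions $u_i:A\times T_0\to\R$, extended multilinearly to mixed actions. We put $\|u\|=\max_{i,a,\theta}|u_i(a,\theta)|$.

A \emph{type space} consists of non-empty measurable spaces $T_1,\ldots,T_n$ and \emph{belief maps} $\eta_i$. The map $\eta_i$ is a probability kernel from $T_i$ to $T_{-i}=\prod_{j=0,j\ne i}^nT_j$. The type space is \emph{continuous} if each $T_i$ is compact and each $\eta_i$ is weakly continuous.

A \emph{prior} for player $i$ is a probability measure $p_i$ on $T=\prod_{j=0}^nT_j$ whose conditional distribution given $t_i$ is $\eta_i(t_i,\cdot)$. Priors $p_1,\ldots,p_n$ are \emph{$\lambda$-close} if $p_i\le\lambda p_j$ for all $i,j$. The case $\lambda=1$ is that of a common prior.

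The \emph{universal type space} $(T_i^*,\eta_i^*)_i$ of \cite{MZ,BD} is a continuous type space with the following property, which is all we need. For every continuous type space, there are Borel maps $\varphi_i:T_i\to T_i^*$ such that $\eta_i^*(\varphi_i(t_i),\cdot)$ is the image of $\eta_i(t_i,\cdot)$ under $(\mathrm{id}_{T_0},\varphi_{-i})$ for all $i$ and $t_i$.

A \emph{strategy} of player $i$ is a measurable map $\gamma_i:T_i\to\Delta(A_i)$. It is \emph{pure} if its values are Dirac measures. Given a profile $\gamma$, the expected payoff of type $t_i$ from $x_i\in\Delta(A_i)$ and the \emph{regret} of that type are
\begin{align*}
U_i(x_i,\gamma_{-i};t_i)&=\int u_i\bigl(x_i,(\gamma_j(t_j))_{j\ne i},t_0\bigr)\,\eta_i(t_i,dt_{-i}),\\
r_i(\gamma;t_i)&=\max_{a\in A_i}U_i(a,\gamma_{-i};t_i)-U_i(\gamma_i(t_i),\gamma_{-i};t_i).
\end{align*}

\begin{definition}
A profile $\gamma$ is a \emph{Bayesian equilibrium} if $r_i(\gamma;t_i)=0$ for all $i$ and all $t_i$. Given priors, it is an \emph{ex ante $\epsilon$-equilibrium} if $\int r_i(\gamma;t_i)\,p_i(dt)\le\epsilon$ for all $i$.
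\end{definition}

The second notion, also called a Harsanyi $\epsilon$-equilibrium, is weak: it lets a small set of types behave arbitrarily.

\subsection{Payoffs and Negative Loops}

Let $B=\prod_iB_i$ with $\varnothing\ne B_i\subset A_i$. A \emph{conjecture on $B$} of player $i$ is an element $\beta$ of $\Delta(B_{-i}\times T_0)$, and $\BR_i(\beta)\subset A_i$ is the set of best responses to it. Adapting the terminology of \cite{BW}, we call $B$ a \emph{curb set} if $\BR_i(\beta)\subset B_i$ for every $i$ and every conjecture $\beta$ on $B$. The set $A$ is always a curb set.

Fix a curb set $B$. A \emph{switch} of player $i$ is an ordered pair $e=(a,a')$ of distinct actions such that $a,a'\in\BR_i(\beta)$ for some conjecture $\beta$ on $B$. Its \emph{reverse} is $\bar e=(a',a)$. For $w\in\R^{B_i}$, we write $w[e]=w(a')-w(a)$.

A \emph{context} for two players $i\ne j$ is a pair $z=(c,\theta)$, where $\theta\in T_0$ and $c\in\prod_{l\ne i,j}B_l$. The effect on player $i$ of a switch $e=(b,b')$ of player $j$ is the vector
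\[
\partial_i(e,z)=u_i(\cdot,b',c,\theta)-u_i(\cdot,b,c,\theta)\in\R^{B_i}.
\]
We say that $e$ \emph{encourages} a switch $e'$ of player $i$, and write $e\to e'$, if the cross difference $\partial_i(e,z)[e']$ is positive for some context $z$. Note that $e\to e'$ if and only if $\bar e\to\bar e'$.

\begin{definition}[Negative Loop]
\label{def:loop}
A \emph{chain} in $B$ is a sequence of switches $e_0,\ldots,e_L$ of players $i_0,\ldots,i_L$, with $i_k\ne i_{k-1}$, together with contexts $z_1,\ldots,z_L$ such that
\[
f_k:=\partial_{i_k}(e_{k-1},z_k)[e_k]>0,\qquad k=1,\ldots,L.
\]
Its \emph{ratio} is $\prod_k|g_k|/f_k$, where $g_k:=\partial_{i_{k-1}}(e_k,z_k)[e_{k-1}]$. The chain is a \emph{negative loop} if $e_L=\bar e_0$. It is \emph{asymmetric} if its ratio differs from $1$.
\end{definition}

Thus $f_k$ measures the effect of $e_{k-1}$ on $e_k$, and $g_k$ measures the reaction of $e_k$ on $e_{k-1}$.

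\begin{example}[Complementarities and Hierarchies]
Suppose that the action sets are linearly ordered and that payoffs have increasing differences in every state. Then upward switches encourage only upward switches, and there is no negative loop. More generally, suppose that the players are divided into ranked groups, that increasing differences hold within each group, and that no player's payoff depends on the actions of lower groups. A loop cannot leave a group, so there is again no negative loop, however the higher groups affect the lower ones.
\end{example}

\begin{example}[No Negative Loop without Supermodularity]
Let $T_0=\{-1,1\}$, $A_1=\{-1,0,1\}$, $A_2=\{0,1\}$, and
\[
u_1=10\theta a_1-3|a_1|-a_2(2|a_1|+\theta a_1),\qquad u_2=a_2(4\theta-2|a_1|+\theta a_1).
\]
The only curb set is $A$. Player 1's cross difference between the actions $-1$ and $1$ is $-2\theta$, so no ordering of the actions yields increasing differences. However, these two actions are never both optimal, because their average is worse than $0$. The switches $(\pm1,0)$ of player 1 and $(0,1)$ of player 2 encourage only one another. Hence, there is no negative loop.
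\end{example}

The converse to our existence result requires ruling out accidental ties.

\begin{definition}[Regular Game]
A game is \emph{regular} if it satisfies the following conditions.
\begin{enumerate}[label=(R\arabic*)]
\item Suppose that $x\in\prod_i\Delta(A_i)$ and that, for every $i$ and every $\theta$, the function $u_i(\cdot,x_{-i},\theta)$ is constant on the support of $x_i$. Then $x$ is pure.
\item If $\beta$ is a conjecture on a product set $B$ and $\varnothing\ne F\subset\BR_i(\beta)$, then $F=\BR_i(\beta')$ for some conjecture $\beta'$ on $B$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:generic}
Suppose that $|T_0|\ge2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every game $u$, the game with payoffs $u_i(a,\theta)+v_i(a_i,\theta)$ is regular for generic $v\in\prod_i\R^{A_i\times T_0}$.
\item A generic game is regular, and each of its curb sets that contains a negative loop contains an asymmetric one.
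\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app1}. The perturbation in (i) does not change any cross difference. Regularity is therefore compatible with any network structure, and with potential or strategically zero-sum interactions.

\section{Existence on Every Type Space}
\label{sec3}

\subsection{Main Results}

Our first result needs neither regularity of the game nor any assumption on the type space.

\begin{theorem}[Existence]
\label{thm:existence}
Suppose that some curb set of $u$ contains no negative loop. Then $u$ has a pure Bayesian equilibrium on every type space.
\end{theorem}

\begin{theorem}[Non-existence]
\label{thm:nonexistence}
Suppose that $u$ is regular and that every curb set contains a negative loop. Then, for every $\lambda>1$, there are $\epsilon>0$ and a continuous type space with $\lambda$-close priors on which $u$ has no ex ante $\epsilon$-equilibrium. If every curb set contains an asymmetric negative loop, the same holds for $\lambda=1$.
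\end{theorem}

Both theorems are proved in Appendix \ref{app1}. The proof of Theorem \ref{thm:nonexistence} has three parts. First, we pretend that each action in a curb set is played by a committed type. Using these types, we place a continuum of other types close to indifference at each switch of a long negative loop, and link them so that approximate optimality would solve an unsolvable recursion. Second, we show that committed types arise on their own: whenever all finite belief hierarchies in a certain countable family best respond, some of them play the actions of a curb set. We cannot predict which hierarchies or which curb set. Third, therefore, we attach a copy of the first construction to every candidate, with rapidly decreasing weights.

Together, the two theorems give the characterization.

\begin{theorem}[Characterization]
\label{thm:char}
For a regular game $u$, the following statements are equivalent.
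\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Some curb set contains no negative loop.
\item There is a pure Bayesian equilibrium on every type space.
\item There is a Bayesian equilibrium in universally measurable strategies on the universal type space.
\item For some $\lambda>1$, there is an ex ante $\epsilon$-equilibrium for every $\epsilon>0$ on every continuous type space with $\lambda$-close priors.
\end{enumerate}
If $|T_0|\ge2$, then for generic $u$ these statements are also equivalent to the following one.
\begin{enumerate}[label=\textnormal{(\roman*)},start=5]
\item There is an ex ante $\epsilon$-equilibrium for every $\epsilon>0$ on every continuous type space with a common prior.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:existence} shows that (i) implies (ii), which clearly implies (iii). Let $\gamma^*$ be as in (iii), and take a continuous type space with any priors. The strategies $\gamma_i^*\circ\varphi_i$ are universally measurable, and every type has zero regret because the maps $\varphi_i$ preserve beliefs. We can make these strategies Borel by changing them on sets that are null under all the priors. The regret of player $i$ then remains zero $p_i$-almost everywhere. This proves (iv) and (v). Theorem \ref{thm:nonexistence} shows that (iv) implies (i). Combined with Proposition \ref{prop:generic}(ii), it shows that (v) implies (i) for generic $u$.
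\end{proof}

For rational payoffs, condition (i) can be decided in time polynomial in the size of the payoff table. A negative loop in a curb set is also one in every larger curb set. So it suffices to examine, for each $a\in A$, the smallest curb set containing $a$. This set and its switches are found by linear programming, and what remains is a reachability problem in a directed graph.

\begin{remark*}
Suppose that all cross differences are non-zero, as is generically the case. Then $B$ contains no negative loop if and only if the sets $B_i$ can be linearly ordered so that all cross differences \emph{between upward switches} are positive. Sufficiency is clear, and both conditions hold if at most one player has a switch. Otherwise, suppose that there is no negative loop, and let $R$ be the set of switches reachable from a fixed switch $e$. Every switch reaches at least one orientation of every switch. If $R$ contained both $e'$ and $\bar e'$, one of them would therefore reach $\bar e$, giving a negative loop. So $R$ contains exactly one orientation of each switch, and all cross differences within $R$ are positive. It remains to order $B_i$ by the values of $\partial_i(e'',z)$, for any context $z$ and any switch $e''\in R$ of an opponent. In this local sense, complementarity is generically the only source of existence on all type spaces.
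\end{remark*}

\subsection{Applications}

The next example shows how small a game without approximate equilibria can be, and why the hypotheses of Theorem \ref{thm:nonexistence} are there.

\begin{example}[Matching Pennies with Two States]
\label{ex:pennies}
Let $A_1=A_2=\{0,1\}$, $T_0=\{1,2\}$, $s_1,s_2>0$, and
\[
u_1=a_1(3a_2-\theta),\qquad u_2=s_\theta\,a_2(1-2a_1).
\]
Player 1 cannot be indifferent in both states, and player 2 is not indifferent against a pure action, so (R1) holds. A player can be indifferent under a conjecture on $B$ only if both actions of the opponent are in $B$, which gives (R2). The only curb set is $A$. The switches $(0,1)$, $(1,0)$, and $(1,0)$ of players 1, 2, and 1, with contexts $\theta=1$ and $\theta=2$, form a negative loop with ratio $s_2/s_1$.

If $s_1\ne s_2$, there is thus a common prior type space on which this game has no ex ante $\epsilon$-equilibrium for small $\epsilon$. If $s_1=s_2$, the game is strategically zero-sum. Under a common prior, expected payoffs are separately affine and weak$^*$ continuous in the strategies, so the minimax theorem gives an ex ante $0$-equilibrium (cf.\ \cite{MS}). Hence, asymmetry cannot be omitted when $\lambda=1$. Even in this case, an arbitrarily small disagreement between the priors can destroy existence.

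Finally, replace $u_1$ by $a_1(3a_2-1)$. The negative loop persists, but (R1) fails. Choosing action $1$ with probabilities $1/2$ and $1/3$, respectively, is then an equilibrium on every type space.
\end{example}

\begin{corollary}[Random Games]
Fix action sets with $|A_i|\ge2$. Let $|T_0|\ge2$, and draw the payoffs $u_i(a,\theta)$ independently from a common density. The probability that statement \textnormal{(v)} of Theorem \ref{thm:char} holds is at most $K2^{-|T_0|}$, where $K$ depends only on the action sets.
\end{corollary}

\begin{proof}
Almost surely, all cross differences are non-zero and (v) implies (i). Let $B$ be a curb set with no negative loop. If some player has no switch, her best response is single-valued on the convex set of conjectures on $B$, and hence constant. Then the payoff difference between two of her actions, against some fixed action profile, has the same sign in all states. If every player has a switch, the preceding remark shows that some cross difference has the same sign in all states. By symmetry and independence, each such event has probability $2^{1-|T_0|}$. The number of these events depends only on the action sets.
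\end{proof}

The definitions of strategies and regret extend directly to compact action sets and continuous payoffs. All such games have equilibria under absolute continuity of beliefs \cite{KS}. Without that condition, the conclusion fails for an open dense set of games, even under a common prior.

\begin{corollary}[Continuous Games]
Let $|T_0|\ge2$. There is a continuous type space with a common prior that has the following property. For any compact action sets without isolated points, the continuous games that lack an ex ante $\epsilon$-equilibrium for some $\epsilon>0$ form an open dense set in the supremum norm.
\end{corollary}

\begin{proof}
Let $v$ be the game of Example \ref{ex:pennies} with $s_1\ne s_2$, and take a common prior type space from Theorem \ref{thm:nonexistence} on which it has no ex ante $\epsilon_0$-equilibrium. Give any additional states probability zero. Give any additional players one type, two irrelevant actions, and zero payoffs. Openness holds because changing payoffs by at most $\delta$ changes regrets by at most $2\delta$.

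For density, fix a continuous game $u$ and $\delta>0$. In $A_i$, choose finitely many distinct points $a_i^{k,b}$, $b\in\{0,1\}$, such that the open $\delta$-balls around the points $a_i^{k,0}$ cover $A_i$ and the $k$th ball contains $a_i^{k,1}$. A partition of unity gives a continuous map $\psi_i$ from $A_i$ to distributions over pairs $(k,b)$ such that $\psi_i(a_i^{k,b})=\delta_{(k,b)}$ and $\psi_i(a)$ charges $(k,b)$ only if $a$ lies in the $k$th ball. Set
\[
u_i'(a,\theta)=\E\bigl[u_i(a_1^{k_1,0},\ldots,a_n^{k_n,0},\theta)+\delta v_i(b_1,\ldots,b_n,\theta)\bigr],
\]
where the pairs $(k_j,b_j)\sim\psi_j(a_j)$ are independent. Then $u'\to u$ uniformly as $\delta\to0$. Each type can change the distribution of $b_i$ freely while keeping that of $k_i$. So an ex ante $\delta\epsilon_0$-equilibrium of $u'$ would induce an ex ante $\epsilon_0$-equilibrium of $v$.
\end{proof}

\begin{remark*}
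Our results do not classify the irregular games. Nor do they decide statement (v) for the non-generic games that fail (i) but have a curb set with no asymmetric negative loop. Example \ref{ex:pennies} shows that the criterion must be different in both cases.
\end{remark*}

\appendix

\section{Omitted Proofs}
\label{app1}

\subsection{Existence}

Fix a type space and a curb set $B$ with no negative loop. In this subsection, a \emph{profile} $\sigma$ consists of measurable maps $\sigma_i:T_i\to B_i$. Let
\[
V_i(\sigma,t_i)=\bigl(U_i(a,\sigma_{-i};t_i)\bigr)_{a\in B_i}.
\]
This vector is measurable in $t_i$ and lies in the polytope $W_i\subset\R^{B_i}$ of payoff vectors generated by conjectures on $B$. For $w\in\R^{B_i}$, let $M(w)$ be its set of maximizers.

If two distinct actions in $B_i$ do not form a switch, the closed set of vectors $w$ for which both belong to $M(w)$ is disjoint from $W_i$, because $B$ is a curb set. Hence, $W_i$ has a convex open neighborhood $W_i^+$ on which any two distinct elements of $M(w)$ form a switch.

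A set $R$ of switches is \emph{closed} if $e\in R$ and $e\to e'$ imply $e'\in R$. Let $\ov R=\{\bar e:e\in R\}$. We write $a\preceq_Ra'$ if a possibly empty path of switches in $R$ leads from the action $a$ to the action $a'$, and we compare profiles pointwise. Define the closed convex cone
\[
K_i(R)=\{w\in\R^{B_i}:w[e]\le0\text{ for every switch }e\notin R\text{ of player }i\}.
\]
It increases with $R$, and $K_i(\ov R)=-K_i(R)$. If $R$ is closed, then $\partial_i(e,z)\in K_i(R)$ for every switch $e\in R$ of an opponent of $i$ and every context $z$.

\begin{lemma}
\label{lemm:monotone}
Let $R$ be closed.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\sigma\preceq_R\sigma'$, then $V_i(\sigma',t_i)-V_i(\sigma,t_i)\in K_i(R)$.
\item If $w,w'\in W_i^+$, $w'-w\in K_i(R)$, and $a\in M(w)$, then $a\preceq_Ra'$ for some $a'\in M(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix $t_{-i}$ and change the opponents' actions one at a time along paths in $R$. Each step adds a vector $\partial_i(e,z)\in K_i(R)$ to player $i$'s payoffs. Now integrate over $t_{-i}$.

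For (ii), let $v=w'-w$, and let $s$ be the largest number in $[0,1]$ with $a\in M(w+sv)$. If $s=1$, we are done. Otherwise, some $a''\in M(w+sv)$ satisfies $v(a'')>v(a)$. Then $(a,a'')$ is a switch, and it belongs to $R$ because $v\in K_i(R)$. Repeat the argument from $a''$. The value of $v$ increases strictly at each repetition, so the process ends.
\end{proof}

Call $Z$ \emph{admissible} if it is closed and $Z=\ov Z$. Then $\preceq_Z$ is an equivalence relation, which we denote by $\sim_Z$. A profile $\sigma$ is a \emph{$Z$-equilibrium} if, for all $i$ and $t_i$, the action $\sigma_i(t_i)$ is $\sim_Z$-equivalent to an element of $M(V_i(\sigma,t_i))$.

\begin{lemma}
\label{lemm:step}
If $Z\ne\varnothing$ is admissible and a $Z$-equilibrium exists, then a $Z'$-equilibrium exists for some admissible $Z'\subsetneq Z$.
\end{lemma}

\begin{proof}
Let $C$ be a strongly connected component of the directed graph $(Z,\to)$ that receives no arrow from $Z\setminus C$. Then $\ov C$ is also such a component. It is disjoint from $C$ because there is no negative loop. Consequently,
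\[
Z'=Z\setminus(C\cup\ov C),\qquad R=Z'\cup C,\qquad\ov R=Z'\cup\ov C
\]
are closed, and $Z'$ is admissible. Let $\sigma^\circ$ be a $Z$-equilibrium. Whenever we select an action below, we take the first eligible one in a fixed enumeration, which preserves measurability.

\emph{Step 1. If $a\preceq_Ra'$ and $a'\preceq_Ra$, then $a\sim_{Z'}a'$.} Consider a closed path of $R$-switches through $a$ and $a'$, and suppose that it uses some $e=(b,b')\in C$. If $C\ne\{e\}$, then $\partial_i(e,z)[e']>0$ for some switch $e'\in C$ of another player $i$ and some $z$. The numbers $\partial_i(e'',z)[e']$ sum to zero as $e''$ runs along the closed path. So one of them is negative, and some $e''\in R$ encourages $\bar e'\notin R$. This contradicts the closedness of $R$. Hence, $C=\{e\}$. A shortest $R$-path from $b'$ to $b$ does not use $e$, so $b\sim_{Z'}b'$. Thus, every step of the closed path stays in one $\sim_{Z'}$-class.

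\emph{Step 2. A zigzag of payoffs.} Let $\xi_i$ be the sum of the vectors $\partial_i(e,z)$ over all switches $e\in C$ of opponents of $i$ and all contexts $z$. If $\sigma\sim_Z\sigma^\circ$, then
\begin{equation}
\label{eq:xi}
\xi_i\pm\bigl(V_i(\sigma,t_i)-V_i(\sigma^\circ,t_i)\bigr)\in K_i(R).
\end{equation}
To see this, fix $t_{-i}$ and change the opponents' actions one at a time along simple paths in $Z$. A step in $Z'$ contributes a vector that lies in $K_i(R)$ together with its negative. The other steps contribute vectors $\pm\partial_i(e,z)$ with $e\in C$, and each such $e$ occurs at most once. After $\xi_i$ is added, these vectors have non-negative coefficients, for either sign in \eqref{eq:xi}. Integration gives the claim.

For an even integer $N$ and $k=0,\ldots,N$, define
\[
V_i^k(\sigma,t_i)=\Bigl(1-\frac kN\Bigr)V_i(\sigma^\circ,t_i)+\frac kN V_i(\sigma,t_i)+\frac{1\{k\text{ odd}\}}N\,\xi_i.
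\]
Take $N$ so large that all these vectors lie in $W_i^+$. If $\sigma\sim_Z\sigma^\circ$, then \eqref{eq:xi} gives
\begin{equation}
\label{eq:zigzag}
V_i^{k+1}(\sigma,t_i)-V_i^k(\sigma,t_i)\in
\begin{cases}K_i(R)&\text{if $k$ is even},\\ K_i(\ov R)&\text{if $k$ is odd}.\end{cases}
\end{equation}
Say that $\sigma$ \emph{solves stage $k$} if $\sigma\sim_Z\sigma^\circ$ and each $\sigma_i(t_i)$ is $\sim_{Z'}$-equivalent to an element of $M(V_i^k(\sigma,t_i))$. Stage $0$ is solved by selecting $\sigma_i(t_i)\in M(V_i(\sigma^\circ,t_i))$ with $\sigma_i(t_i)\sim_Z\sigma_i^\circ(t_i)$. A solution of stage $N$ is a $Z'$-equilibrium.

\emph{Step 3. From stage $k$ to stage $k+1$.} We treat even $k$. For odd $k$, replace $R$ by $\ov R$, for which Step 1 also holds. Let $\sigma^0$ solve stage $k$. We select profiles $\sigma^1,\sigma^2,\ldots$ such that
\[
\sigma^l\preceq_R\sigma^{l+1}\qquad\text{and}\qquad\sigma_i^{l+1}(t_i)\in M\bigl(V_i^{k+1}(\sigma^l,t_i)\bigr).
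\]
For $l=0$, this is possible by \eqref{eq:zigzag}, Lemma \ref{lemm:monotone}(ii), and $Z'\subset R$. For $l\ge1$, it follows from $\sigma^{l-1}\preceq_R\sigma^l$ and both parts of Lemma \ref{lemm:monotone}.

Let $\pi$ map each action to a fixed representative of its $\sim_{Z'}$-class. By Step 1, the class of $\sigma_i^l(t_i)$ is eventually constant for each $t_i$. So $\pi\sigma^l$ converges pointwise to a profile $\sigma'$, and $\sigma'\sim_Z\sigma^\circ$. Lemma \ref{lemm:monotone}, applied to $Z'$, shows that $M(V_i^{k+1}(\pi\sigma^l,t_i))$ contains an action that is $\sim_{Z'}$-equivalent to $\sigma_i^{l+1}(t_i)$. By bounded convergence, $V_i^{k+1}(\pi\sigma^l,t_i)\to V_i^{k+1}(\sigma',t_i)$. For large $l$, that action therefore belongs to $M(V_i^{k+1}(\sigma',t_i))$ and is $\sim_{Z'}$-equivalent to $\sigma_i'(t_i)$. Hence, $\sigma'$ solves stage $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
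The set $Z$ of all switches is admissible, and $K_i(Z)=\R^{B_i}$. Choose $w_i\in W_i$ and $a_i\in M(w_i)$. By Lemma \ref{lemm:monotone}(ii), the constant profile $(a_i)_i$ is a $Z$-equilibrium. Finitely many applications of Lemma \ref{lemm:step} yield a $\varnothing$-equilibrium. Since $B$ is a curb set, this is a Bayesian equilibrium.
\end{proof}

\subsection{Non-existence}

Throughout this subsection, $u$ is regular. Let $\Omega$ be the compact space of families $\omega=(\omega_w)$ in $[0,1]$ indexed by the finite binary words $w$, and let $\PP$ be the product of uniform distributions. Put
\[
\tau(\omega)=\omega_\varnothing,\qquad(S_s\omega)_w=\omega_{sw},\quad s=0,1.
\]
Then $\tau(\omega)$, $S_0\omega$, and $S_1\omega$ are independent, and each $S_s$ preserves $\PP$.

For a finite measure $\mu$ on $T$ and a measurable set $Y\subset T_i$, let
\[
\Gamma_i(\gamma;\mu,Y)=\sup_{\gamma_i'}\int\bigl[u_i(\gamma_i'(t_i),\gamma_{-i}(t_{-i}),t_0)-u_i(\gamma(t),t_0)\bigr]\,\mu(dt),
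\]
where $\gamma_i'$ ranges over the strategies that agree with $\gamma_i$ outside $Y$. In the next lemma, the elements of $B_j$ serve as committed types.

\begin{lemma}
\label{lemm:module}
Let $B$ be a curb set with a negative loop. Suppose that $\lambda>1$, or that $\lambda=1$ and the loop is asymmetric. Then there are possibly empty compact spaces $X_i$, finite measures $\mu_i$ on $T_0\times\prod_j(B_j\sqcup X_j)$, and $\epsilon_0>0$ such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\mu_i\le\lambda\mu_j$ for all $i,j$;
\item the conditional distribution of $\mu_i$ given $t_i\in X_i$ has a weakly continuous version;
\item $\sum_i\Gamma_i(\gamma;\mu_i,X_i)\ge\epsilon_0$ whenever $\gamma_j(b)=\delta_b$ for all $j$ and $b\in B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=1/2000$.

\emph{Step 1. Choice of the loop.} We claim that $B$ contains a negative loop with
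\begin{equation}
\label{eq:gain}
\prod_{k=1}^L\frac{|g_k|}{\lambda f_k}<\frac\kappa2.
\end{equation}
Replacing all the switches in a chain by their reverses preserves $f_k$ and $g_k$. So a chain from $e_0$ to $e_0$ or $\bar e_0$ can be traversed repeatedly, and an even number of traversals ends at $e_0$.

Let $\rho$ be the ratio of the given loop. If $\rho\le1$, our hypothesis gives $\rho\lambda^{-L}<1$, and we traverse the loop a large odd number of times. If $\rho>1$, all $g_k$ are non-zero. Each orientation of $e_k$ then encourages one orientation of $e_{k-1}$ in context $z_k$. Running through the loop backward thus gives a chain from $e_0$ to $e_0$ or $\bar e_0$ with ratio $1/\rho$. We traverse this chain a large even number of times and then the original loop once. This proves the claim.

From now on, the notation of Definition \ref{def:loop} refers to a loop satisfying \eqref{eq:gain}. Note that $L\ge2$. Choose $G_k>|g_k|$ such that \eqref{eq:gain} still holds with $G_k$ in place of $|g_k|$. Set $m_1=1$, $m_2=\kappa\lambda f_1/G_2$, and $m_{k+1}=\lambda m_kf_k/G_{k+1}$ for $1<k<L$. Then $\lambda m_Lf_L=\kappa G_1\prod_k(\lambda f_k/G_k)>2G_1$, and so
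\begin{equation}
\label{eq:masses}
\begin{gathered}
m_2|g_2|<\kappa\lambda m_1f_1,\qquad2m_1|g_1|<\lambda m_Lf_L,\\
m_{k+1}|g_{k+1}|<\lambda m_kf_k\quad(1<k<L).
\end{gathered}
\end{equation}

\emph{Step 2. The measures.} Let $X_i=\{k\in\{1,\ldots,L\}:i_k=i\}\times\Omega$. Each $\mu_i$ is a sum of terms of the following two kinds, in which $\omega$ has distribution $\PP$.

\emph{Links.} For $k=2,\ldots,L$, player $i_k$ has type $(k,\omega)$, player $i_{k-1}$ has type $(k-1,\omega)$, and the state and the remaining types are given by $z_k$. For $k=1$, there are two terms, indexed by $s=0,1$: player $i_1$ has type $(1,\omega)$, player $i_0=i_L$ has type $(L,S_s\omega)$, and the rest is given by $z_1$. Each term with index $k$ has mass $\lambda m_k$ in $\mu_{i_k}$ and mass $m_k$ in the other measures.

\emph{Adjustments.} By (R2), player $i_k$ has conjectures $\beta_k^-$, $\beta_k^+$, and $\beta_k^0$ on $B$ whose best responses are, respectively, only the first action of $e_k$, only the second, and exactly these two. For each of these conjectures, we add a term in which player $i_k$ has type $(k,\omega)$, while the state and the opponents' types are drawn from the conjecture. The three terms are weighted by continuous functions $c_k^-(\omega),c_k^+(\omega)\ge0$ and a constant $c^0>0$, to be specified. They are the same in every $\mu_i$.

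Property (a) is immediate. The restriction of $\mu_{i_k}$ to the types $(k,\omega)$ has the form $\PP(d\omega)\nu_k(\omega,\cdot)$, where $\nu_k$ is a weakly continuous family of finite measures of mass at least $c^0$. For $k=L$, this uses the product structure of $\PP$, which makes the conditional distribution of $\omega$ given $S_s\omega$ continuous. This proves (b).

Suppose that the committed types play as in (c), and that each type $(k,\omega)$ uses only the two actions of $e_k$, choosing the second with probability $y_k(\omega)$. Since $e_L=\bar e_0$, type $(L,\omega)$ chooses the second action of $e_0$ with probability $y_0(\omega):=1-y_L(\omega)$. Let $d_k(\omega)$ be the payoff advantage of the second action of $e_k$ over the first, integrated against $\nu_k(\omega,\cdot)$. The weights $c_k^\pm$ can add any given continuous function to $d_k$, and they do not affect $d_l$ for $l\ne k$. We choose them, independently of the strategies, so that
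\begin{align*}
d_1&=\lambda m_1f_1\,(y_0\circ S_0+y_0\circ S_1-1-\tau)+m_2g_2\,(y_2-\tfrac12),\\
d_k&=\lambda m_kf_k\,(y_{k-1}-\tfrac12)+m_{k+1}g_{k+1}\,(y_{k+1}-\tfrac12),\qquad1<k<L,\\
d_L&=\lambda m_Lf_L\,(y_{L-1}-\tfrac12)-m_1g_1\,(\hat y_0+\hat y_1-1),
\end{align*}
where $\hat y_s(\omega)=\E[y_1\mid S_s=\omega]\in[0,1]$. The constant $c^0$ does not enter these expressions. We take it so large that, under $\nu_k(\omega,\cdot)$ and for all strategies, every action outside $e_k$ is worse than both actions of $e_k$ by at least $1$.

\emph{Step 3. Proof of \textnormal{(c)}.} Suppose that $\sum_i\Gamma_i(\gamma;\mu_i,X_i)\to0$ along a sequence of profiles as in (c). We suppress the index of the sequence. By the choice of $c^0$, the $\PP$-average probability that type $(k,\omega)$ uses an action outside $e_k$ tends to zero. Moving this probability to the first action of $e_k$ changes each $\Gamma_i$ by $o(1)$. So we may assume that the formulas of Step 2 apply, and then
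\begin{equation}
\label{eq:regret}
\E\bigl[(1-y_k)\max\{d_k,0\}+y_k\max\{-d_k,0\}\bigr]\to0,\qquad k=1,\ldots,L.
\end{equation}
Let
\[
D=y_0\circ S_0+y_0\circ S_1-1-\tau,\qquad\chi=1\{D>0\},\qquad G=\{|D|>\kappa\}.
\]
Since $\tau$ is uniform and independent of $(S_0,S_1)$, we have $\PP(G^c)\le2\kappa$. We show by induction that
\begin{equation}
\label{eq:copy}
\E\bigl[1_G|y_k-\chi|\bigr]\to0,\qquad k=1,\ldots,L.
\end{equation}
On $G$, \eqref{eq:masses} gives $(2\chi-1)d_1\ge\kappa\lambda m_1f_1/2$. So \eqref{eq:regret} implies \eqref{eq:copy} for $k=1$. For $k\ge2$, the strict inequalities in \eqref{eq:masses} give a constant $\iota>0$ such that $(2\chi-1)d_k\ge\iota$ wherever $|y_{k-1}-\chi|\le\iota$. By the induction hypothesis, this covers $G$ up to a set of vanishing probability. Then \eqref{eq:regret} gives \eqref{eq:copy} for $k$.

Put $\zeta=1-\chi$, and recall that $y_0=1-y_L$. By \eqref{eq:copy} and the invariance of $\PP$, all $\omega$ outside a set of probability at most $6\kappa+o(1)$ satisfy
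\[
\omega\in G\qquad\text{and}\qquad|y_0(S_s\omega)-\zeta(S_s\omega)|<\kappa/2,\quad s=0,1.
\]
For such $\omega$, the integer $\zeta(S_0\omega)+\zeta(S_1\omega)$ is greater than $1+\tau(\omega)$ if $\chi(\omega)=1$, and is less than $1+\tau(\omega)$ otherwise. Hence, $1-\zeta(\omega)=\zeta(S_0\omega)\zeta(S_1\omega)$. As $6\kappa<1/300$, this contradicts Lemma \ref{lemm:recursion} below.
\end{proof}

Next, we produce the committed types. Let $H_i^0=\{*_i\}$. Let $H_i^{l+1}$ consist of $*_i$ and all finitely supported probability measures with rational weights on $T_0\times\prod_{j\ne i}H_j^l$. The union $H_i$ of these increasing sets is countable, and each $h\in H_i\setminus\{*_i\}$ is a belief about the state and about elements of $H_j$, $j\ne i$. Given maps $x_j:H_j\to\Delta(A_j)$, such an $h$ induces a conjecture on $A$.

\begin{lemma}
\label{lemm:anchors}
Suppose that, for all $i$ and $h\in H_i\setminus\{*_i\}$, the mixed action $x_i(h)$ is a best response to the conjecture induced by $h$. Then the sets
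\[
B_i=\{a\in A_i:x_i(h)=\delta_a\text{ for some }h\in H_i\}
\]
are non-empty, and their product is a curb set.
\end{lemma}

\begin{proof}
Let $Q_i$ be the convex hull of the conjectures $\bigl(\bigotimes_{j\ne i}x_j(h_j)\bigr)\otimes\delta_\theta$, where $h_j\in H_j$ and $\theta\in T_0$. The conjectures induced by elements of $H_i\setminus\{*_i\}$ are dense in $Q_i$. Two actions of player $i$ tie either on all of $Q_i$ or on a relatively closed, nowhere dense subset of it. So there is $h_i\ne*_i$ such that any two actions that tie under its conjecture tie on all of $Q_i$. The profile $(x_i(h_i))_i$ then satisfies the hypothesis of (R1), and is therefore pure. Thus, each $B_i$ is non-empty.

Let $a$ be a best response of player $i$ to a conjecture on $B$. By (R2), it is the unique best response to some conjecture on $B$, which we may take to have rational weights. By the definition of $B_{-i}$, this conjecture is induced by some $h\in H_i$. Hence, $x_i(h)=\delta_a$ and $a\in B_i$.
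\end{proof}

To assemble the pieces, we use geometrically decreasing weights, a device familiar from \cite{Rubinstein,Lipman}.

\begin{proof}[Proof of Theorem \ref{thm:nonexistence}]
We define countably many \emph{blocks}. Each block introduces some types and carries one measure for each player.
\begin{itemize}
\item Block $0$ introduces $*_1,\ldots,*_n$. Its measures all equal the Dirac measure at $(\theta,*_1,\ldots,*_n)$ for a fixed $\theta$.
\item For each $i$ and $h\in H_i\setminus\{*_i\}$, there is a block that introduces $h$. Its measures all equal $\delta_h\otimes h$.
\item For each curb set $B$ and each family of injections $\psi_j:B_j\to H_j$, there is a block that introduces fresh copies of the spaces $X_j$ from Lemma \ref{lemm:module}, applied with $\sqrt\lambda$ in place of $\lambda$. It carries the measures $\mu_i$ of that lemma, with each $b\in B_j$ replaced by $\psi_j(b)$. We scale these measures by a common factor so that their masses are at most $1$.
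\end{itemize}
Each block depends, directly or indirectly, on the types of finitely many other blocks, and this dependence is acyclic. So we can enumerate the blocks in such a way that the measures $\mu_i^k$ of block $k$ involve only types introduced by blocks $0,\ldots,k$.

For $N\ge2$, let $T_i^N$ be the topological sum of the types of player $i$ introduced by blocks $0,\ldots,N$. Let $p_i^N$ be the normalization of $\sum_{k=0}^NN^{-k}\mu_i^k$, a measure whose mass lies in $[1,2]$. These priors are $\lambda$-close. Every type from $H_i$ is an isolated point of positive probability, and every other type occurs only in its own block. By Lemma \ref{lemm:module}(b), the priors define a continuous type space.

Suppose that, for every $N$, this type space has an ex ante $N^{-N}$-equilibrium $\gamma^N$. Let $Y_i^k$ be the set of types of player $i$ introduced by block $k\le N$. A deviation on $Y_i^k$ does not affect payoffs in earlier blocks, and the later blocks have total weight at most $2N^{-k-1}$. Therefore, for each fixed $k$,
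\begin{equation}
\label{eq:blocks}
\Gamma_i(\gamma^N;\mu_i^k,Y_i^k)\le2N^{k-N}+4\|u\|/N\to0.
\end{equation}
Pass to a subsequence along which $\gamma_i^N(h)$ converges to some $x_i(h)$ for all $i$ and $h\in H_i$. By \eqref{eq:blocks}, the maps $x_i$ satisfy the hypothesis of Lemma \ref{lemm:anchors}. So there are a curb set $B$ and injections $\psi_j:B_j\to H_j$ such that $\gamma_j^N(\psi_j(b))\to\delta_b$ for all $b\in B_j$.

Let $k$ be the block associated with $B$ and $(\psi_j)_j$. Replacing the finitely many values $\gamma_j^N(\psi_j(b))$ by $\delta_b$ changes the left-hand side of \eqref{eq:blocks} by $o(1)$. This contradicts Lemma \ref{lemm:module}(c). Hence, for some $N$, there is no ex ante $N^{-N}$-equilibrium.
\end{proof}

\subsection{Genericity}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
The sets of $v$, and of $u$, for which regularity fails are semialgebraic. For these sets, it is therefore enough to show that they are null.

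(i) For (R1), fix supports $F_i$ with $d=\sum_i(|F_i|-1)\ge1$, and fix $a_i^0\in F_i$. If a profile $x$ with these supports violates (R1), then
\[
v_i(a,\theta)=v_i(a_i^0,\theta)+u_i(a_i^0,x_{-i},\theta)-u_i(a,x_{-i},\theta)
\]
for all $i$, $a\in F_i\setminus\{a_i^0\}$, and $\theta$. Thus, $d|T_0|$ coordinates of $v$ are polynomials in the other coordinates and the $d$ parameters of $x$. Since $d<d|T_0|$, such $v$ form a null set.

For (R2), fix $i$, $B$, $F$, and $v$. Let $W\subset\R^{A_i}$ be the polytope of payoff vectors generated by conjectures on $B$. Let $P\subset\R^{A_i}$ be the convex cone of vectors that are maximized by every action in $F$. Its relative interior $\operatorname{ri}P$ consists of the vectors whose set of maximizers is exactly $F$. Now add a state-independent vector $c\in\R^{A_i}$ to $v_i$. Then (R2) fails for $(i,B,F)$ only if $c\in P-W$ and $c\notin\operatorname{ri}P-W$. We have $\operatorname{ri}(P-W)=\operatorname{ri}P-\operatorname{ri}W$ \cite[Corollary 6.6.2]{Rock}. So such $c$ lie on the boundary of the convex set $P-W$, which is null. Fubini's theorem completes the proof.

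(ii) By (i) and Fubini's theorem, almost every game is regular. Fix states $\theta\ne\theta'$. Outside the zero sets of finitely many non-zero polynomials, all cross differences are non-zero, and
\[
\bigl|\partial_i(e',z)[e]\,\big/\,\partial_j(e,z)[e']\bigr|
\]
takes different values at $z=(c,\theta)$ and $z=(c,\theta')$. Here $e$ and $e'$ range over all pairs of distinct actions of players $i\ne j$, and $c$ ranges over the action profiles of the other players.

For such a game, consider a negative loop with ratio $1$, and write $z_1=(c,\theta'')$. Go from $e_0$ to an orientation of $e_1$ in context $(c,\theta)$, and from there to an orientation of $e_0$ in context $(c,\theta')$. This chain has a ratio different from $1$. Traversing it twice and then the given loop produces an asymmetric negative loop.
\end{proof}

\section{An Auxiliary Result}

The following lemma is the analogue, for the Boolean function NAND, of the argument of \cite{ST} for a parity rule. It is a quantitative instance of non-endogeny in the sense of \cite{AB}.

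\begin{lemma}
\label{lemm:recursion}
For every measurable $\zeta:\Omega\to\{0,1\}$,
\[
\PP\bigl(1-\zeta\ne(\zeta\circ S_0)(\zeta\circ S_1)\bigr)>1/300.
\]
\end{lemma}

\begin{proof}
Suppose that the probability is at most $\delta=1/300$. Let $q=\E\zeta$ and $q^*=(\sqrt5-1)/2$. By independence, $|q^2+q-1|\le\delta$. Since $q^2+q-1=(q-q^*)(q+q^*+1)$, we get $|q-q^*|\le\delta$.

Let $\mathcal F_l$ be generated by the coordinates $\omega_w$ with $w$ of length less than $l$. Put $\zeta_l=\E[\zeta\mid\mathcal F_l]$ and $c_l=\E\zeta_l^2$. Conditioning on $\mathcal F_{l+1}$ gives
\[
\E\bigl|1-\zeta_{l+1}-(\zeta_l\circ S_0)(\zeta_l\circ S_1)\bigr|\le\delta.
\]
Both $1-\zeta_{l+1}$ and the product take values in $[0,1]$. So their second moments, $1-2q+c_{l+1}$ and $c_l^2$, differ by at most $2\delta$. Hence,
\[
c_{l+1}\le c_l^2+2q^*-1+4\delta\le c_l^2+\tfrac14.
\]
As $c_0=q^2<1/2$, it follows that $c_l\le1/2$ for all $l$. But martingale convergence gives $c_l\to\E\zeta^2=q>0.6$, a contradiction.
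\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Aldous, D., Bandyopadhyay, A., 2005. A survey of max-type recursive distributional equations. \emph{Annals of Applied Probability} 15.

\bibitem{Aracena} Aracena, J., 2008. Maximum number of fixed points in regulatory Boolean networks. \emph{Bulletin of Mathematical Biology} 70.

\bibitem{BB} Baclawski, K., Bj\"orner, A., 1979. Fixed points in partially ordered sets. \emph{Advances in Mathematics} 31.

\bibitem{Balder} Balder, E., 1988. Generalized equilibrium results for games with incomplete information. \emph{Mathematics of Operations Research} 13.

\bibitem{BW} Basu, K., Weibull, J., 1991. Strategy subsets closed under rational behavior. \emph{Economics Letters} 36.

\bibitem{BCR} Bochnak, J., Coste, M., Roy, M.-F., 1998. \emph{Real Algebraic Geometry}. Springer.

\bibitem{BD} Brandenburger, A., Dekel, E., 1993. Hierarchies of beliefs and common knowledge. \emph{Journal of Economic Theory} 59.

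\bibitem{EH} Einy, E., Haimanko, O., 2019. Equilibrium existence in games with a concave Bayesian potential. Discussion Paper 19-11, Ben-Gurion University.

\bibitem{FM} Friedenberg, A., Meier, M., 2017. The context of the game. \emph{Economic Theory} 63.

\bibitem{Hellman} Hellman, Z., 2014. A game with no Bayesian approximate equilibria. \emph{Journal of Economic Theory} 153.

\bibitem{HL} Hellman, Z., Levy, Y., 2017. Bayesian games with a continuum of states. \emph{Theoretical Economics} 12.

\bibitem{JLS} Jacobovic, R., Levy, Y., Solan, E., 2024. Bayesian games with nested information. arXiv:2402.14450.

\bibitem{KS} Kojevnikov, D., Song, K., 2025. Existence of Bayesian equilibria in incomplete information games without common priors. arXiv:2504.16240.

\bibitem{Lipman} Lipman, B., 2003. Finite order implications of common priors. \emph{Econometrica} 71.

\bibitem{MS} Mamer, J., Schilling, K., 1986. A zero-sum game with incomplete information and compact action spaces. \emph{Mathematics of Operations Research} 11.

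\bibitem{MZ} Mertens, J.-F., Zamir, S., 1985. Formulation of Bayesian analysis for games with incomplete information. \emph{International Journal of Game Theory} 14.

\bibitem{MW} Milgrom, P., Weber, R., 1985. Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10.

\bibitem{Richard} Richard, A., 2010. Negative circuits and sustained oscillations in asynchronous automata networks. \emph{Advances in Applied Mathematics} 44.

\bibitem{Rock} Rockafellar, R.T., 1970. \emph{Convex Analysis}. Princeton University Press.

\bibitem{Rubinstein} Rubinstein, A., 1989. The electronic mail game: Strategic behavior under ``almost common knowledge''. \emph{American Economic Review} 79.

\bibitem{Simon} Simon, R., 2003. Games of incomplete information, ergodic theory, and the measurability of equilibria. \emph{Israel Journal of Mathematics} 138.

\bibitem{ST} Simon, R., Tomkowicz, G., 2018. A Bayesian game without $\epsilon$-equilibria. \emph{Israel Journal of Mathematics} 227.

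\bibitem{VZ} Van Zandt, T., 2010. Interim Bayesian Nash equilibrium on universal type spaces for supermodular games. \emph{Journal of Economic Theory} 145.

\end{thebibliography}

\end{document}
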